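\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\tp}{\tilde{\mathfrak{p}}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Forward Mortality Models:\\ Consistency, Existence and the Maximal Age}
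\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tappe and Weber obtained drift conditions for forward mortality rates and forward mortality improvements. They assume exponential moments, take the volatility processes as given, and exclude a maximal age by hypothesis. For nonnegative rates we remove these three restrictions. The drift condition for the improvements is shown to be necessary as well as sufficient, and is extended to models with shocks to spot mortality. Every Lipschitz local volatility that is compatible with positivity generates a unique consistent model, in which survival probabilities may be absorbed at zero.

We then determine when absorption occurs. If the volatility at mortality level $m$ is of order $s(m)$ and the noise has Laplace exponent $\Psi$, a finite maximal age appears if and only if $\int_0^\infty dz/s(1+\Psi(z))<\infty$. The case $s(m)=m$ closes the gap between the existence and non-existence theorems of Barski and Zabczyk for the Heath-Jarrow-Morton equation with linear volatility.
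\end{abstract}

\section{Introduction}

Life tables are revised as new information arrives, and the revisions are a source of risk for insurers and pension funds. A forward mortality model describes them by letting the whole table evolve randomly; see Cairns, Blake and Dowd (2006) and Bauer, Benth and Kiesel (2012). The entries of the table are conditional survival probabilities. They must therefore be martingales in calendar time, which is called \emph{consistency}. They must also decrease with the time horizon, so the forward mortality rates must be nonnegative.

Tappe and Weber (2014) studied models driven by an infinite-dimensional Wiener process and a Poisson random measure. Their Theorem~5.3 characterizes consistency by a drift condition of the type found by Heath, Jarrow and Morton (1992). Their Theorem~5.5 gives a sufficient condition in terms of forward mortality improvements, which compare cohorts at equal age. Both theorems require exponential moments of the jumps. Positivity is left open in their Remark~5.9, and the rates in their examples can become negative. To keep the rates nonnegative, one lets the volatility depend on them. The drift condition then becomes a nonlinear equation whose solution may explode.

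What is known about this equation comes from interest rate theory. Filipovi\'c, Tappe and Teichmann (2010) prove existence for bounded volatilities and characterize positivity. Morton (1989) showed that proportional volatility with Wiener noise leads to explosion. For proportional volatility and a real L\'evy process with Laplace exponent $\Psi$, Barski and Zabczyk (2012a) prove existence up to a horizon $T^*$ if
\begin{equation}\label{bz}
\limsup_{z\to\infty}\big(\ln z-\bar\lambda T^*\Psi'(z)\big)=\infty ,
\end{equation}
where $\bar\lambda$ bounds the proportionality factor. They prove non-existence, for large initial curves, if $\Psi'(z)$ grows at least like $(\ln z)^3$. For nonlinear volatilities, the global results of Barski and Zabczyk (2012b) require $\Psi'$ to be bounded. Peszat and Zabczyk (2023) consider solutions up to a maturity-dependent explosion time when the proportionality factor does not depend on maturity. Pirjol and Zhu (2018) find the critical elasticity $1/2$ in a related two-dimensional diffusion model. We are not aware of a necessary and sufficient condition in the L\'evy case, even for proportional volatility.

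\paragraph{Contribution and Outline:}
For mortality, explosion has a natural meaning: a survival probability reaches zero, and the cohort acquires a maximal age. Section~\ref{sec:def} defines models in which this is allowed.

Section~\ref{sec:cons} proves the consistency theorems of Tappe and Weber for nonnegative rates without exponential moments or continuity of the coefficients. For the improvements we obtain an equivalence, and we do not require the volatility to vanish at horizon zero. Section~\ref{sec:ex} shows that Lipschitz local volatilities always generate a unique consistent model, under the usual positivity conditions.

Our central result is Theorem~\ref{thm:age} in Section~\ref{sec:age}. If the volatility is of order $s(\mu)$, then the appearance of a maximal age is decided by the integral
\[
\I=\int_0^\infty\frac{dz}{s(1+\Psi(z))}.
\]
If $\I=\infty$, there never is a maximal age. If $\I<\infty$, one appears immediately and almost surely. The theorem covers infinitely many factors and path-dependent coefficients, and it also treats bounded horizons. Corollary~\ref{cor:bz} is the application to bond markets. Section~\ref{sec:example} contains examples, and the longer proofs are collected in the Appendix.

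\section{Definitions and Elementary Properties}\label{sec:def}

Let $(\Omega,\mathcal G,(\F_t)_{t\ge0},\PP)$ satisfy the usual conditions. It carries a sequence $W$ of independent Wiener processes, so that Wiener integrands take values in $\ell^2$. It also carries a Poisson random measure $\pp$ with compensator $dt\otimes\nu$, where $\nu$ is $\sigma$-finite on a Blackwell space $E$. We put $\tp=\pp-dt\otimes\nu$.

Cohort $x\in\R$ is born at date $-x$ and has age $T+x$ at date $T$. Let $\Xi=\{(T,x):T\ge0,\ T+x\ge0\}$. The forward mortality rates follow the equation
\begin{equation}\label{dyn}
\mu_t(T,x)=\mu_0(T,x)+\int_0^t\alpha_r(T,x)\,dr+\int_0^t\sigma_r(T,x)\,dW_r+\int_0^t\!\!\int_E\delta_r(T,x,\xi)\,\tp(dr,d\xi).
\end{equation}
The initial surface $\mu_0\ge0$ is deterministic and locally integrable in $T$. For each $x$, the fields $\mu,\alpha,\sigma$ are optional and $\delta$ is predictable, jointly measurably in the remaining variables. All of them vanish outside $\Xi$. For $t>T$ the coefficients vanish and $\mu_t(T,x)=\mu_T(T,x)$. The hazard process, the survival process and the explosion time are
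\[
\Gamma_t(T,x)=\int_0^T\mu_t(u,x)\,du,\qquad G_t(T,x)=e^{-\Gamma_t(T,x)},\qquad \zeta(T,x)=\inf\{t:\Gamma_t(T,x)=\infty\}.
\]
Thus $G$ is the forward survival process of Tappe and Weber (2014), normalized to individuals alive at date $-x\vee0$. The time $\zeta(T,x)$ takes values in $[0,T]\cup\{\infty\}$ and is nonincreasing in $T$. We drop $x$ from the notation when it is fixed.

For a stopping time $\vartheta$ and a measurable set $E_0\subset E$, put
\[
\mathsf n_\vartheta(u)=\int_0^\vartheta\Big(|\alpha_t(u)|+\int_{E\setminus E_0}|\delta_t(u)|\,d\nu\Big)dt+\bigg(\int_0^\vartheta\Big(\|\sigma_t(u)\|^2+\int_{E_0}\delta_t(u)^2\,d\nu\Big)dt\bigg)^{1/2}.
\]

\begin{definition}\label{def:model}
A $[0,\infty]$-valued field $\mu$ is a \emph{forward mortality model} if for every $(T,x)$ there are a set $E_0$ and stopping times $\vartheta_n\uparrow\zeta(T,x)$ with the following properties.
\begin{enumerate}
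\item $\int_0^T\EE[\mathsf n_{\vartheta_n}(u)]\,du<\infty$.
\item For almost every $u\le T$, the process $\mu(u,x)$ satisfies \eqref{dyn} on $[0,\vartheta_n]$.
\item On $\{\zeta(T,x)<\infty\}$, almost surely, $\Gamma_{\vartheta_n}(T,x)\to\infty$ and $\Gamma_t(T,x)=\infty$ for all $t\ge\zeta(T,x)$.
\end{enumerate}
The model is \emph{consistent} if every $G(T,x)$ is a martingale. The \emph{maximal age} of cohort $x$, as seen at time $t$, is
\[
\varpi_t(x)=x+\inf\{T:G_t(T,x)=0\}.
\]
\end{definition}

Note that $\varpi_0(x)=\infty$. By Lemma~\ref{lem:fub}, $\Gamma(T,x)$ is finite and c\`adl\`ag on $\bigcup_n[0,\vartheta_n]=[0,\zeta(T,x))$.

\begin{remark}\label{rem:tw}
Nonnegative rates that satisfy Assumption~C.1 of Tappe and Weber (2014) form a model with $\zeta\equiv\infty$. To see this, take $E_0=E$ and stop when $\int_0^t\int_0^T|\alpha_r(u)|\,du\,dr$ reaches $n$. Nonnegativity is not among the stated hypotheses of their theorems. However, their proofs use the bound $G\le1$ to pass from local martingales to martingales; see their Remark~C.2.
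\end{remark}

Consistent models describe actual lifetimes, by the standard Cox construction.

\begin{proposition}
If $\mu$ is consistent, then on an extension of the probability space there are random times $\tau^x$ with $\PP(\tau^x>T\,|\,\F_t)=G_t(T,x)$ almost surely, for all $t,T\ge0$.
\end{proposition}

\begin{proof}
Let $U$ be uniform on $(0,1)$ and independent of $\mathcal G$. Let $\tau^x$ be the supremum of the rational $T'\ge0$ with $G_{T'}(T')>U$. The map $T'\mapsto G_{T'}(T')$ is nonincreasing. Hence $\PP(\tau^x>T\,|\,\F_t)$ is the limit of $G_t(T')$ along rational $T'\downarrow T$. This limit is at most $G_t(T)$, and it has the same expectation because $G_0$ is continuous.
\end{proof}

\section{Consistency Conditions}\label{sec:cons}

\subsection{Consistent dynamics of the forward mortality rates}

We write
\[
\Sigma_t(T,x)=\int_0^T\sigma_t(u,x)\,du,\qquad \Delta_t(T,x,\xi)=\int_0^T\delta_t(u,x,\xi)\,du,
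\]
where only $u\ge -x\vee t$ contributes, and
\begin{equation}\label{beta}
\beta_t(T,x)=\langle\sigma_t(T,x),\Sigma_t(T,x)\rangle+\int_E\delta_t(T,x,\xi)\big(1-e^{-\Delta_t(T,x,\xi)}\big)\nu(d\xi).
\end{equation}

\begin{theorem}\label{thm:rates}
Let $\mu$ be a forward mortality model. For every $x$, the integral in \eqref{beta} converges absolutely $d\PP\otimes dt\otimes dT$-almost everywhere on $\{t<\zeta(T,x)\}$. The model is consistent if and only if, for every $x$, we have $\alpha=\beta$ almost everywhere on this set.
\end{theorem}

The proof is in Appendix~\ref{app:rates}.

\begin{remark}
Formula \eqref{beta} goes back to Bj\"ork, Di Masi, Kabanov and Runggaldier (1997). Local martingale criteria under weak assumptions are due to G\"umbel and Schmidt (2021) and Fontana, Platen and Tappe (2024). Theorem~\ref{thm:rates} adds that positivity makes the exponential integrability automatic, and that the martingale property persists through explosion.
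\end{remark}

\subsection{Consistent dynamics of the forward mortality improvements}

Let the improvements be given, for $(T,x)\in\Xi$ and $t\le T$, by
\[
j_t(T,x)=j_0(T,x)+\int_0^ta_r(T,x)\,dr+\int_0^tb_r(T,x)\,dW_r+\int_0^t\!\!\int_Ec_r(T,x,\xi)\,\tp(dr,d\xi).
\]
We add coefficients $\alpha^\circ_t(z)$, $\sigma^\circ_t(z)$ and $\delta^\circ_t(z,\xi)$ that act directly on spot mortality at age $z\ge0$. For $t\le T$ we set
\begin{equation}\label{lift}
(\alpha,\sigma,\delta)_t(T,x)=(\alpha^\circ,\sigma^\circ,\delta^\circ)_t(T+x)-\int_t^T(a,b,c)_t(u,T+x-u)\,du .
\end{equation}
Given an initial spot curve $\gamma_0$, let $\mu_0(T,x)=\gamma_0(T+x)-\int_0^Tj_0(u,T+x-u)\,du$, and define $\mu$ by \eqref{dyn}.

\begin{assumption}\label{ass:j}
The functions $\gamma_0$ and $j_0$ are Borel and locally bounded. The six coefficients are jointly measurable and optional, and $c,\delta^\circ$ are predictable. On each bounded set of arguments, $|a|$ and $|\alpha^\circ|$ are bounded by a finite random variable, while $\|b\|$, $\|\sigma^\circ\|$, $\|c\|_{L^2(\nu)}$ and $\|\delta^\circ\|_{L^2(\nu)}$ are bounded by a square integrable random variable.
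\end{assumption}

These are the coefficient bounds in Assumption~C.8 of Tappe and Weber (2014). We take them locally uniformly in $x$, because \eqref{lift} integrates across cohorts. Put
\[
(\Sigma^\sharp,\Delta^\sharp)_t(T,x)=(\sigma^\circ,\delta^\circ)_t(t+x)\one_{\{t+x>0\}}-\int_{-x\vee t}^T(b,c)_t(u,x)\,du .
\]

\begin{theorem}\label{thm:impr}
Suppose that Assumption~\ref{ass:j} holds and that $\mu\ge0$. Then $\mu$ is a forward mortality model with $\zeta\equiv\infty$, and for $t\le T$
\begin{equation}\label{muj}
\mu_t(T,x)=\mu_t(t,T+x-t)-\int_t^Tj_t(u,T+x-u)\,du\quad\text{almost surely.}
\end{equation}
The model is consistent if and only if, almost everywhere in $\omega$ and all other arguments, $\alpha^\circ=0$ and
\begin{equation}\label{drifta}
a=\langle b,\Sigma\rangle-\langle\sigma,\Sigma^\sharp\rangle+\int_E\Big(c\,\big(1-e^{-\Delta}\big)-\delta\,\Delta^\sharp e^{-\Delta}\Big)d\nu .
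\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:impr}.

\begin{remark}
For $\sigma^\circ=\delta^\circ=0$, the right-hand side of \eqref{drifta} is the drift in Theorem~5.5 of Tappe and Weber (2014). Their sufficient condition is therefore also necessary. The substitution $(T,x)\mapsto(T-t,x+t)$ carries Theorems~\ref{thm:rates} and~\ref{thm:impr} over to the Musiela parametrization of their Theorems~5.11 and~5.13.
\end{remark}

\section{Existence and Uniqueness}\label{sec:ex}

We now let the volatilities depend on the level $m\ge0$ of the mortality rate.

\begin{assumption}\label{ass:lip}
The fields $\hat\sigma_t(u,x,m)$ and $\hat\delta_t(u,x,m,\xi)$ are predictable and jointly measurable. They vanish if $t>u$, if $u<-x$, or if $m=0$, and they satisfy $m+\hat\delta_t(u,x,m,\xi)\ge0$. For every $(T,x)$ there are a constant $L$ and a function $\kappa\ge0$ with $\int_E\kappa\wedge\kappa^2\,d\nu<\infty$ such that, for $u\le T$, the maps $m\mapsto\hat\sigma_t(u,x,m)$ and $m\mapsto\hat\delta_t(u,x,m,\xi)$ have Lipschitz constants $L$ and $\kappa(\xi)$.
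\end{assumption}

The condition at $m=0$ and the lower bound on $\hat\delta$ are the ones that Filipovi\'c, Tappe and Teichmann (2010) identify as necessary and sufficient for positivity in their setting. The volatilities may be unbounded, and large jumps need only a first moment.

\begin{theorem}\label{thm:ex}
Suppose that Assumption~\ref{ass:lip} holds. For every initial surface $\mu_0$ there is a consistent forward mortality model such that, for each $x$ and almost everywhere on $\{t<\zeta(T,x)\}$,
\[
\sigma_t(T,x)=\hat\sigma_t(T,x,\mu_{t-}(T,x)),\qquad\delta_t(T,x,\xi)=\hat\delta_t(T,x,\mu_{t-}(T,x),\xi).
\]
Its survival processes $G(T,x)$ are unique up to indistinguishability.
\end{theorem}

The proof is in Appendix~\ref{app:ex}. The theorem works cohort by cohort. It makes no claim about regularity in $x$, which would be needed to pass from these rates to improvements.

\section{The Maximal Age}\label{sec:age}

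Fix a cohort $x$. We describe the size of the volatility by three objects:
\begin{itemize}
\item a nondecreasing $K$-Lipschitz function $s:\R_+\to\R_+$ with $s(0)=0$ and $s(m)>0$ for $m>0$;
\item a number $q\ge0$;
\item a measurable function $\rho:E\to\R$, bounded below, with $\int_E|\rho|\wedge\rho^2\,d\nu<\infty$.
\end{itemize}
The pair $(q,\rho)$ determines a centered L\'evy process. Its Laplace exponent and the test integral are
\[
\Psi(z)=\frac{q}{2}z^2+\int_E\big(e^{-z\rho}-1+z\rho\big)d\nu\quad(z\ge0),\qquad \I=\int_0^\infty\frac{dz}{s(1+\Psi(z))}.
\]
We call the noise \emph{downward} if $q=0$, $\rho\le0$ $\nu$-almost everywhere and $\int_E|\rho|\,d\nu<\infty$. In that case the L\'evy process is a linear drift minus a subordinator.

\begin{assumption}\label{ass:s}
There are a constant $C>0$ and predictable, jointly measurable loadings $\lambda_t(u)\in\ell^2$ and $\eta_t(u,\xi)\in[0,C]$, vanishing for $u<-x\vee t$, such that $\|\lambda_t(u)\|^2\le C^2q$ and, almost everywhere on $\{t<\zeta(u)\}$,
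\[
\sigma_t(u)=s(\mu_{t-}(u))\,\lambda_t(u),\qquad\delta_t(u,\xi)=s(\mu_{t-}(u))\,\rho(\xi)\,\eta_t(u,\xi).
\]
\end{assumption}

The loadings may depend on the whole past of the model. For loadings given in advance with $m+s(m)\rho\eta\ge0$, Theorem~\ref{thm:ex} provides the model.

\begin{definition}
Let $J\subset(-x\vee0,\infty)$ be a closed interval of positive length. The model is \emph{non-degenerate on $J$} if $\inf_J\mu_0>0$ and there are $t_0,c_*>0$ such that for all $t\le t_0$
\[
\langle\lambda_t(u),\lambda_t(v)\rangle\ge0\quad(u,v\ge0),\qquad
\langle\lambda_t(u),\lambda_t(v)\rangle\ge c_*^2q\ \text{ and }\ \eta_t(u,\cdot)\ge c_*\quad(u,v\in J).
\]
\end{definition}

\begin{theorem}\label{thm:age}
Let $\mu$ be a consistent forward mortality model that satisfies Assumption~\ref{ass:s}.
\begin{enumerate}
\item If $\I=\infty$ and $\mu_0(\cdot,x)$ is locally bounded, then almost surely $\varpi_t(x)=\infty$ for all $t$.
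\item If $\I<\infty$ and the model is non-degenerate on some $[T_0,\infty)$, then almost surely $\varpi_t(x)<\infty$ for all $t>0$.
\item If $\I<\infty$, the model is non-degenerate on some $[T_0,T]$ and the noise is not downward, then $\PP(G_t(T,x)=0)>0$ for all $t>0$.
\item If the noise is downward and $\Gamma_0(T,x)<\exp\big(-eKCT\int_E|\rho|\,d\nu\big)$, then almost surely $G_t(T,x)>0$ for all $t$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:age}. Parts (i) and (ii) give the dichotomy for a whole cohort. Part (iii) shows that a short horizon and a small initial curve do not prevent absorption. By part (iv), the exception in (iii) cannot be removed.

\begin{remark}
For $s(m)=m$, the condition $\I<\infty$ is that of Grey (1974) for the extinction of a continuous-state branching process with mechanism $\Psi$. For Wiener noise it is a condition of the type found by Keller (1957) and Osserman (1957). Comparison with a deterministic exploding function is the method of Morton (1989) and Barski and Zabczyk (2012a). We combine it with the classical Lamperti transform and with an exact travelling wave. The same wave serves as upper and lower barrier, which is why no gap remains.
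\end{remark}

We now turn to the bond market equation
\begin{equation}\label{hjm}
df(t,T)=\Psi'\Big(\int_t^T\lambda(t,u)f(t,u)\,du\Big)\lambda(t,T)f(t,T)\,dt+\lambda(t,T)f(t-,T)\,dX_t,\qquad t\le T\le T^*,
\end{equation}
under the standing assumptions of Barski and Zabczyk (2012a). The functions $\lambda$ and $f(0,\cdot)$ are positive and continuous. The L\'evy process $X$ is integrable, and its L\'evy measure is supported in $(-1/\sup\lambda,\infty)$. The field $\int_0^t\lambda(r,T)\,dX_r$ is almost surely bounded and continuous in $T$. A drift of $X$ cancels from the equation, so we take $X$ centered and $\Psi(z)=\ln\EE[e^{-zX_1}]$. A \emph{bounded solution} is adapted and c\`adl\`ag in $t$, continuous in $T$, and almost surely bounded.

\begin{corollary}\label{cor:bz}
The following holds for every horizon $T^*$ and every initial curve.
\begin{enumerate}
\item If $\int_0^\infty dz/(1+\Psi(z))=\infty$, then \eqref{hjm} has a unique bounded solution.
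\item If the integral is finite and $X$ is not a linear drift minus a subordinator, then \eqref{hjm} has no bounded solution.
\end{enumerate}
\end{corollary}

The proof is in Appendix~\ref{app:bz}.

\section{Example: Nonnegative Gompertz-Makeham models}\label{sec:example}

We use the initial surface of Tappe and Weber (2014),
\[
\mu_0(T,x)=(\theta_1+e^{-\theta_2T})(\theta_3e^{\theta_4(T+x)}+\theta_5),\qquad\theta_1,\dots,\theta_5>0 .
\]

\begin{example}
Let $X$ be a centered real L\'evy process with jumps at least $-1$, and let $s(m)\le m$. By Theorem~\ref{thm:ex} there is a unique consistent model with
\[
d\mu_t(T,x)=\alpha_t(T,x)\,dt+(1-e^{-(T-t)})\,s(\mu_{t-}(T,x))\,dX_t .
\]
By Theorem~\ref{thm:age}, each cohort has a finite maximal age if and only if $\I<\infty$. The table lists some cases; orders of growth refer to large arguments.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
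noise & $s(m)$ & finite maximal age if and only if\\\hline
$\Psi(z)=z^k$, $1<k\le2$ & $m\wedge m^p$, $0<p\le1$ & $kp>1$\\
Wiener process & $\asymp\sqrt m\,(\ln m)^p$, $p>0$ & $p>1$\\
$\Psi(z)\asymp z(\ln z)^p$, $p>0$ & $m$ & $p>1$\\
negative jumps present & arbitrary & $\int_1^\infty dm/(m\,s(m))<\infty$
\end{tabular}
\end{center}
The third line arises from the L\'evy measure $\xi^{-2}|\ln\xi|^{p-1}d\xi$ on $(0,1/2)$. Here \eqref{bz} covers $p<1$, and $p=1$ for short horizons, while non-existence was known for $p\ge3$. The last line follows from $\ln\Psi(z)\asymp z$. The second line shows that the order of composition in $\I$ matters: the integral of $1/\Psi(s(z))$ would give the threshold $p=1/2$.
\end{example}

\begin{example}
Let $\nu(d\xi)=\xi^{-4}d\xi$ on $(1,\infty)$, which has no exponential moments. Take $b=0$, no spot coefficients, and
\[
c_t(T,x,\xi)=k\xi\,(T-t-1)e^{-(T-t)},\qquad0<k\le2\theta_1\theta_5 .
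\]
Then $\delta_t(T,x,\xi)=k\xi(T-t)e^{-(T-t)}\ge0$. Define $a$ by \eqref{drifta}. Since $\Delta\ge0$, Step~3 of Appendix~\ref{app:impr} gives $\alpha=\beta$. Therefore
\[
\mu_t(T,x)\ge\mu_0(T,x)-\int_0^t\!\!\int_E\delta e^{-\Delta}\,d\nu\,dr\ge\theta_1\theta_5-k/2\ge0,
\]
and the model is consistent by Theorem~\ref{thm:impr}.
\end{example}

\appendix

\section{Appendix to Section~\ref{sec:cons}: Consistency Conditions}

\subsection{Proof of Theorem~\ref{thm:rates}}\label{app:rates}

We need the stochastic Fubini theorem in an $L^1$ form; compare Veraar (2012) for the Wiener case. Put $A_t(T)=\int_0^T\alpha_t(u)\,du$.

\begin{lemma}\label{lem:fub}
Suppose that $\int_0^T\EE[\mathsf n_\vartheta(u)]\,du<\infty$. Let $M(u)$ be the sum of the three integrals in \eqref{dyn}, stopped at $\vartheta$. Then, with a universal constant $c_0$,
\begin{equation}\label{bdg}
\EE\big[\sup\nolimits_t|M_t(u)|\big]\le c_0\,\EE[\mathsf n_\vartheta(u)].
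\end{equation}
The field $M$ has a jointly measurable version, and $\int_0^TM(u)\,du$ is indistinguishable from the stopped It\^o process with coefficients $A(T)$, $\Sigma(T)$, $\Delta(T)$.
\end{lemma}

\begin{proof}
For a locally square integrable martingale $N$ with $N_0=0$, the inequality of Lenglart (1977) bounds $\EE[\sup|N|]$ by a universal multiple of $\EE[\langle N\rangle_\infty^{1/2}]$. Apply it to the Wiener integral and the integral over $E_0$, and bound the other terms by their variation. This gives \eqref{bdg}.

The remaining claims are clear for finite sums of products of a function of $u$ and an integrand that does not depend on $u$. By truncation and a monotone class argument, such sums are dense for the norm $\int_0^T\EE[\mathsf n_\vartheta(u)]\,du$. By Minkowski's inequality, the quantity $\mathsf n_\vartheta$ formed with $(A,\Sigma,\Delta)(T)$ is at most $\int_0^T\mathsf n_\vartheta(u)\,du$. Hence \eqref{bdg} allows us to pass to the limit on both sides.
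\end{proof}

Define
\[
Q_t(T)=A_t(T)-\tfrac12\|\Sigma_t(T)\|^2-\int_E\big(e^{-\Delta_t(T)}-1+\Delta_t(T)\big)d\nu .
\]
For $R\ge0$ and $v\ge-R$ we have the elementary bounds
\begin{equation}\label{elem}
|1-e^{-v}|\le e^R(1\wedge|v|),\qquad0\le e^{-v}-1+v\le e^R(|v|\wedge v^2).
\end{equation}

\begin{lemma}\label{lem:one}
Suppose that the conditions of Definition~\ref{def:model} hold for one pair $(T,x)$. Then for almost all $(\omega,t)$ with $t<\zeta(T)$:
\begin{enumerate}
\item $\delta_t(u,\xi)\ge-\mu_{t-}(u)$ for almost all $u\le T$ and $\xi\in E$;
\item $\beta_t(u)$ is well defined for almost all $u\le T$, and $Q_t(T')=\int_0^{T'}(\alpha_t(u)-\beta_t(u))\,du$ for all $T'\le T$.
\end{enumerate}
Moreover, $G(T)$ is a martingale if and only if $Q_t(T)=0$ for almost all $(\omega,t)$ with $t<\zeta(T)$.
\end{lemma}

\begin{proof}
Fix $u$ for which \eqref{dyn} holds. Since $\mu(u)\ge0$, the predictable set $\{t\le\vartheta_n,\ \delta_t(u,\xi)<-\mu_{t-}(u)\}$ contains no atom of $\pp$. It is therefore null for $d\PP\otimes dt\otimes\nu$. This proves (i). In particular, almost everywhere,
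\begin{equation}\label{lower}
\Delta_t(T',\xi)\ge-\Gamma_{t-}(T)\quad\text{for all }T'\le T .
\end{equation}

Put $\bar\delta_t(\xi)=\int_0^T|\delta_t(u,\xi)|\,du$. By Minkowski's inequality, $(\int_0^T\|\sigma_t(u)\|\,du)^2$ and $\int_E\bar\delta_t\wedge\bar\delta_t^2\,d\nu$ are almost surely integrable over $[0,\vartheta_n]$. By \eqref{elem} and \eqref{lower},
\[
\int_E\int_0^T\big|\delta_t(u)\big(1-e^{-\Delta_t(u)}\big)\big|\,du\,d\nu\le e^{\Gamma_{t-}(T)}\int_E\bar\delta_t\wedge\bar\delta_t^2\,d\nu .
\]
Now (ii) follows from the chain rule in $T'$ and Fubini's theorem.

By Lemma~\ref{lem:fub}, $\Gamma(T)$ has coefficients $(A,\Sigma,\Delta)(T)$ on $[0,\vartheta_n]$. Apply It\^o's formula to $e^{-\Gamma(T)}$. The jump correction $G_{t-}(e^{-\Delta}-1+\Delta)$ lies between $0$ and $\bar\delta\wedge\bar\delta^2$, so it can be compensated. It follows that $G_t(T)+\int_0^tG_{r-}(T)Q_r(T)\,dr$ is a local martingale on $[0,\vartheta_n]$. On this interval $G(T)$ and its left limits lie in $(0,1]$. Thus $G_{\cdot\wedge\vartheta_n}(T)$ is a martingale if and only if $Q(T)=0$ almost everywhere on $[0,\vartheta_n]$.

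Finally, $G(T)$ is a martingale if and only if all these stopped processes are. One direction is optional stopping. The other is bounded convergence, since $G_{t\wedge\vartheta_n}(T)\to G_t(T)$ by Definition~\ref{def:model}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
The convergence of \eqref{beta} and the sufficiency of $\alpha=\beta$ are contained in Lemma~\ref{lem:one}. Suppose that the model is consistent. For almost all $(\omega,t)$, the lemma gives $\int_0^T(\alpha_t-\beta_t)\,du=0$ for every rational $T$ with $t<\zeta(T)$. As $\zeta$ is nonincreasing, $\alpha_t(u)=\beta_t(u)$ for almost all $u$ with $t<\zeta(u)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:impr}}\label{app:impr}

The field $\mu$ is a model by the argument of Remark~\ref{rem:tw}. For $r\le t\le T$, definition \eqref{lift} gives
\[
(\alpha,\sigma,\delta)_r(T,x)-(\alpha,\sigma,\delta)_r(t,T+x-t)=-\int_t^T(a,b,c)_r(u,T+x-u)\,du .
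\]
Integrating in $r$ and using Lemma~\ref{lem:fub} yields \eqref{muj}, as in Tappe and Weber (2014). For $t<n$ let $\Xi_{t,n}=\{(T,x):t\le T\le n,\ 0\le T+x\le n\}$.

\emph{Step 1: regularity of the integrated coefficients.} Fix $(\omega,t)$, and use the age $z=T+x$ as second coordinate. By \eqref{lift},
\begin{equation}\label{area}
\Delta_t(T,z-T)=\int_{(z-T+t)^+}^z\Big(\delta_t^\circ(y)-\int_t^{T-z+y}c_t(v,y-v)\,dv\Big)dy .
\end{equation}
The integrands are locally bounded in $L^2(\nu)$, and only the domains of integration depend on $(T,z)$. Hence $\Delta_t$ is a Lipschitz map from $\Xi_{t,n}$ to $L^2(\nu)$. Fubini's theorem turns \eqref{area} into
\begin{equation}\label{sharp}
\Delta_t(T,z-T)=\int_t^T\Delta^\sharp_t(v,z-v)\,dv .
\end{equation}
In the same way $A_t$ and $\Sigma_t$ are Lipschitz, and \eqref{sharp} holds for $\Sigma,\Sigma^\sharp$.

\emph{Step 2: a uniform lower bound.} For fixed $t$ and $(T,x)\in\Xi_{t,n}$, identity \eqref{muj} gives, almost surely,
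\[
\int_{-x\vee t}^T\mu_t(u,x)\,du\le\int_0^n\Big(\mu_t(t,y-t)+\int_t^n|j_t(v,y-v)|\,dv\Big)dy=:R_{t,n}.
\]
The variable $R_{t,n}$ does not depend on $(T,x)$. It is almost surely finite by Assumption~\ref{ass:j} and \eqref{bdg}. By Lemma~\ref{lem:one}(i), for almost all $(\omega,t)$ we have $\Delta_t(T,x)\ge-R_{t,n}$ $\nu$-almost everywhere, for all rational $(T,x)\in\Xi_{t,n}$. By Step~1 this extends to all of $\Xi_{t,n}$. By \eqref{elem} and the Cauchy-Schwarz inequality, the functional $v\mapsto\int(e^{-v}-1+v)\,d\nu$ is continuous on $\{v\in L^2(\nu):v\ge-R_{t,n}\}$. Thus $Q_t$ is continuous in $(T,x)$.

By Lemma~\ref{lem:one} and this continuity, the model is consistent if and only if $Q_t\equiv0$ for almost all $(\omega,t)$. For such $(\omega,t)$ the lower bound gives the identity in Lemma~\ref{lem:one}(ii) for every $x$. By continuity again, $Q_t\equiv0$ if and only if $\alpha_t=\beta_t$ for almost all $(T,x)$.

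\emph{Step 3: differentiation at fixed age.} Fix $z$. By \eqref{lift} and \eqref{sharp}, for $\nu$-almost all $\xi$ the function $T\mapsto\delta(1-e^{-\Delta})$, evaluated at $(T,z-T)$, is absolutely continuous. Its derivative is $-c(1-e^{-\Delta})+\delta\Delta^\sharp e^{-\Delta}$. This is locally bounded in $L^1(\nu)$, by the lower bound on $\Delta$, \eqref{elem} and the Cauchy-Schwarz inequality. Similarly, $\langle\sigma,\Sigma\rangle$ has derivative $-\langle b,\Sigma\rangle+\langle\sigma,\Sigma^\sharp\rangle$. Both functions vanish at $T=t$. If $a^*$ denotes the right-hand side of \eqref{drifta}, we obtain
\[
(\alpha_t-\beta_t)(T,z-T)=\alpha_t^\circ(z)-\int_t^T(a_t-a_t^*)(v,z-v)\,dv .
\]
This vanishes for almost all $(T,z)$ if and only if $\alpha_t^\circ=0$ and $a_t=a_t^*$ almost everywhere. \qed

\section{Appendix to Section~\ref{sec:ex}: Existence and Uniqueness}\label{app:ex}

Fix $x$ and a horizon $T$, and write $\|\cdot\|_1$ for the norm of $L^1[0,T]$. For $0\le y\in L^1[0,T]$, let $\beta_t[y]$ be the function \eqref{beta} formed with $\sigma(u)=\hat\sigma_t(u,x,y(u))$ and $\delta(u,\xi)=\hat\delta_t(u,x,y(u),\xi)$.

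\begin{lemma}\label{lem:lip}
For every $R$ there is a constant $C_R$ such that for $y,y'\ge0$ with $\|y\|_1,\|y'\|_1\le R$,
\[
|\beta_t[y](u)|\le C_R\,y(u),\qquad\|\beta_t[y]-\beta_t[y']\|_1\le C_R\|y-y'\|_1 .
\]
\end{lemma}

\begin{proof}
We have $\delta\ge-y$ and $|\delta|\le\kappa y$, so $\Delta\ge-R$ and $|\Delta|\le\kappa R$. By \eqref{elem}, the first bound holds with the constant $L^2R+e^R\int\kappa(1\wedge\kappa R)\,d\nu$.

Put $d=\|y-y'\|_1$, and mark quantities belonging to $y'$ by a prime. The Wiener terms differ in $L^1$ by at most $2L^2Rd$. For fixed $\xi$, the functions $\delta(1-e^{-\Delta})$ and $\delta'(1-e^{-\Delta'})$ differ in $L^1$ by at most $2Re^R\kappa^2d$. This bound is $\nu$-integrable on $\{\kappa\le1\}$.

On $\{\kappa>1\}$ we need a bound that is linear in $\kappa$. First,
\[
\|\delta e^{-\Delta}\|_1=1-e^{-\Delta(T)}+2\int_0^T\delta^-e^{-\Delta}\,du\le1+2Re^R .
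\]
Second, distinguishing the cases $\Delta\ge\Delta'$ and $\Delta<\Delta'$, we find
\[
|\delta e^{-\Delta}-\delta'e^{-\Delta'}|\le e^R|\delta-\delta'|+\big(|\delta|e^{-\Delta}+|\delta'|e^{-\Delta'}\big)|\Delta-\Delta'| .
\]
Since $|\Delta-\Delta'|\le\|\delta-\delta'\|_1\le\kappa d$, the two functions differ in $L^1$ by at most $(3+e^R+4Re^R)\kappa d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
\emph{Step 1: a truncated equation.} Let $\mathcal S$ be the Banach space of jointly measurable fields $(y_t(u))_{t,u\le T}$, adapted and c\`adl\`ag in $t$, with finite norm $\int_0^T\EE[\sup_t|y_t(u)|]\,du$. We extend them as constants for $t>T$. By dominated convergence, they are almost surely c\`adl\`ag as $L^1$-valued processes.

Fix an integer $R>\|\mu_0\|_1$. The map $\Pi y=y^+\min(1,R/\|y^+\|_1)$ is $2$-Lipschitz on $L^1$. For $y\in\mathcal S$, let $\Phi y$ be the right-hand side of \eqref{dyn} with coefficients
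\[
\beta_t[\Pi y_{t-}](u),\qquad\hat\sigma_t(u,x,y_{t-}(u)^+),\qquad\hat\delta_t(u,x,y_{t-}(u)^+,\xi).
\]
Apply Lemma~\ref{lem:lip} and \eqref{bdg} with $E_0=\{\kappa\le1\}$. They show that $\Phi$ maps $\mathcal S$ into itself. If $y=y'$ up to time $t_1$, they also give
\begin{equation}\label{contr}
\int_0^T\EE\Big[\sup_{t\le t_1+\epsilon}|\Phi y-\Phi y'|_t(u)\Big]du\le C_R'(\epsilon+\sqrt\epsilon)\int_0^T\EE\Big[\sup_{t\le t_1+\epsilon}|y-y'|_t(u)\Big]du ,
\end{equation}
where $C'_R$ does not depend on $t_1$. The contraction principle on finitely many successive intervals yields a fixed point $y^R$.

For almost every $u$, the three coefficients of $y^R(u)$ are bounded by $y^R_{t-}(u)^+$ times $C_R$, $L$ and $\kappa$. Hence $y^R(u)$ solves $dy=y_-^+\,dM$ for a semimartingale $M$ with jumps at least $-1$. The nonnegative process $\mu_0(u)\mathcal E(M)$, where $\mathcal E$ is the stochastic exponential, solves the same Lipschitz equation. So $y^R\ge0$.

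\emph{Step 2: the maximal solution for one horizon.} Two nonnegative elements of $\mathcal S$ that solve the untruncated equation up to a stopping time agree up to that time. Indeed, stop in addition when one of the two $L^1$-norms exceeds $R$, apply \eqref{contr} to the stopped equations, and let $R\to\infty$. We call this \emph{local uniqueness}.

The field $y^R$ solves the untruncated equation up to $\tau_R=\inf\{t:\|y^R_t\|_1>R\}$, and $\|y^R_{\tau_R}\|_1\ge R$ on $\{\tau_R<\infty\}$. By local uniqueness, the $\tau_R$ increase to a limit $\zeta_T$, and the $y^R$ combine to a solution $y^{(T)}$ on $[0,\zeta_T)$. Set $y^{(T)}=\infty$ from time $\zeta_T$ on. The conditions of Definition~\ref{def:model} then hold for the horizon $T$. By Lemma~\ref{lem:one}, $G^{(T)}=\exp(-\|y^{(T)}\|_1)$ is a martingale.

\emph{Step 3: all horizons.} The value $\beta_t[y](u)$ depends only on the restriction of $y$ to $[0,u]$. So for $T<T'$, local uniqueness gives $\zeta_{T'}\le\zeta_T$ and $y^{(T')}=y^{(T)}$ on $[0,\zeta_{T'})\times[0,T]$. Thus $G^{(T)}-G^{(T')}$ is a nonnegative martingale with initial value $G_0(T)-G_0(T')$. By Doob's maximal inequality, $T\mapsto G^{(T)}$ is continuous in probability, uniformly in $t$.

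Put $\mu_t(u)=y_t^{(T')}(u)$ if there is a rational $T'>u$ with $t<\zeta_{T'}$, and $\mu_t(u)=\infty$ otherwise. For any $T>0$ and rationals $0<T''<T<T'$ we have
\[
G^{(T')}_t\le\exp\Big(-\int_0^T\mu_t(u)\,du\Big)\le G_t^{(T'')}.
\]
For the second inequality, note that $t\ge\zeta_{T''}$ forces $\mu_t=\infty$ on $(T'',T)$. Letting $T',T''\to T$ shows that $G(T)$ is indistinguishable from $G^{(T)}$. Hence $\zeta(T)=\zeta_T$, and $\mu=y^{(T)}$ before this time for almost all $u\le T$. So $\mu$ is a consistent model with the required volatilities.

\emph{Step 4: uniqueness.} By Theorem~\ref{thm:rates} and \eqref{bdg}, any other such model, stopped at its $\vartheta_n$, is a solution in $\mathcal S$. By local uniqueness, the two hazard processes agree before the smaller explosion time. By Definition~\ref{def:model}(iii) they explode together, and both are infinite afterwards.
\end{proof}

\section{Appendix to Section~\ref{sec:age}: The Maximal Age}\label{app:age}

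\subsection{A travelling wave}

The function $\Psi'(z)=qz+\int\rho(1-e^{-z\rho})\,d\nu$ is nonnegative, nondecreasing and continuous on $\R_+$, and locally Lipschitz on $(0,\infty)$. Since $s(m)\le Km$, the Lamperti transform
\[
h(m)=\int_1^m\frac{dv}{s(v)}
\]
maps $(0,\infty)$ onto $\R$. Let $H$ be its inverse and $\varphi=s\circ H=H'$. The function $\varphi$ is positive, nondecreasing and locally Lipschitz. We have $H'\le KH$ and $\varphi'\le K\varphi$ almost everywhere, so
\begin{equation}\label{shift}
H(y+k)\le e^{Kk}H(y),\qquad\varphi(y+k)\le e^{Kk}\varphi(y)\qquad(k\ge0).
\end{equation}

Fix a constant $\mathfrak c>0$, which will be $C$ or $c_*$. Put $\psi(z)=\mathfrak c\Psi'(\mathfrak cz)$ and $r^*=\I/\mathfrak c$. Let $Z:[0,r^*)\to\R_+$ be the inverse of $z\mapsto\int_0^zdv/s(1+\Psi(\mathfrak cv))$, and let $Y=h(1+\Psi(\mathfrak cZ))$. Then
\begin{equation}\label{wave}
Y'=\psi(Z),\qquad Z'=\varphi(Y),\qquad Y(0)=Z(0)=0,\qquad\lim_{r\uparrow r^*}Z(r)=\infty .
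\end{equation}
If $\I<\infty$, then $\varphi$ and $\psi$ are both unbounded, since otherwise $s(1+\Psi(z))=O(z)$.

\begin{lemma}\label{lem:comp}
Let $y,z,\bar y,\bar z$ be bounded nonnegative measurable functions on $[t_1,t_2]\times[T_1,T_2]$ with $\inf\bar z>0$, and let $w\ge0$ be integrable. Suppose that
\[
(y-\bar y)(t,u)\le\int_{t_1}^t\big(\psi(z)-\psi(\bar z)\big)(r,u)\,dr,\qquad(z-\bar z)(t,u)\le\int_{T_1}^u\big(\varphi(y)-\varphi(\bar y)\big)(t,v)\,w(v)\,dv .
\]
Then $y\le\bar y$ and $z\le\bar z$.
\end{lemma}

\begin{proof}
By monotonicity and the local Lipschitz property, there is $L$ with $\psi(z)-\psi(\bar z)\le L(z-\bar z)^+$ and $\varphi(y)-\varphi(\bar y)\le L(y-\bar y)^+$. Induction gives $(z-\bar z)^+(t,u)\le(\sup z)(L^2\|w\|_1(t-t_1))^n/n!$ for all $n$. Hence $z\le\bar z$, and then $y\le\bar y$.
\end{proof}

\begin{lemma}\label{lem:blow}
Let $\I<\infty$, $0<l<r^*/2$ and $M_l=Y(r^*-l)\vee Z(r^*-l)$. Let $w\ge0$ satisfy $\int_{T_1}^{T_2}w=l$. Then there are no bounded nonnegative measurable functions $\bar y,\bar z$ on $[l,2l]\times[T_1,T_2]$ with
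\[
\bar y(t,u)\ge M_l+\int_l^t\psi(\bar z(r,u))\,dr,\qquad\bar z(t,u)\ge M_l+\int_{T_1}^u\varphi(\bar y(t,v))\,w(v)\,dv .
\]
\end{lemma}

\begin{proof}
For $t<2l$, let $(y,z)(t,u)$ be the value of $(Y,Z)$ at $r^*-3l+t+\int_{T_1}^uw$. On the edges $t=l$ and $u=T_1$ this argument is at most $r^*-l$, so $y,z\le M_l$ there. By \eqref{wave}, Lemma~\ref{lem:comp} applies on $[l,t]\times[T_1,T_2]$ for every $t<2l$. Thus $\bar z(t,T_2)\ge Z(r^*-2l+t)$, which tends to infinity as $t\uparrow2l$.
\end{proof}

By Theorem~\ref{thm:rates}, the drift of the model is $\alpha_t(u)=s(\mu_t(u))\hat\beta_t(u)$ almost everywhere before explosion, where
\begin{equation}\label{bhat}
\hat\beta_t(u)=\int_0^u\langle\lambda_t(u),\lambda_t(v)\rangle s(\mu_t(v))\,dv+\int_E\eta_t(u)\,\rho\,\Big(1-\exp\Big(-\rho\int_0^u\eta_t(v)s(\mu_t(v))\,dv\Big)\Big)d\nu .
\end{equation}
For either sign of $\rho$, the function $z\mapsto\rho(1-e^{-\rho z})$ is nonnegative and nondecreasing on $\R_+$.

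We also use the following fact (Protter 2005, Chapter~IV). If $g$ is convex and $C^1$ and $X$ is a semimartingale, then $g(X)-\int g'(X_-)\,dX$ is a nondecreasing process.

\subsection{Proof of Theorem~\ref{thm:age}(i) and (iv)}

\emph{Part (i).} Fix $T$ and take $\mathfrak c=C$. For $u\le T$ and times $t\le T$ with $t<\zeta(T)$, put
\[
z(t,u)=\int_0^us(\mu_t(v))\,dv,\qquad y(t,u)=\int_0^t\psi(z(r,u))\,dr .
\]
Since $z\le K\Gamma(T)$, both functions are bounded on compact time intervals. By \eqref{bhat}, $\hat\beta_t(u)\le\psi(z(t,u))$.

The function $\bar h(m)=\int_1^mdv/s(v\vee1)$ is concave and $C^1$. It equals $h$ on $[1,\infty)$ and satisfies $0\le\bar h's\le1$. Therefore, for almost every $u$,
\begin{equation}\label{up}
\bar h(\mu_t(u))\le\bar h(\mu_0(u))+y(t,u)+N_t(u).
\end{equation}
Here $N(u)$ is a stochastic integral with respect to $W$ and $\tp$ whose integrands are bounded by $C\sqrt q$ and $C|\rho|$. We set them to zero from time $\zeta(T)$ on. Define
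\[
w(u)=\exp\Big(K\bar h(\mu_0(u))^++K\sup_{t\le T}|N_t(u)|\Big).
\]

We claim that $\int_0^Tw<\infty$ almost surely. The part of $N(u)$ coming from $\{|\rho|>1\}$ is bounded by the finite variable $C\int_0^T\int_{\{|\rho|>1\}}|\rho|\,d(\pp+dt\otimes\nu)$, which does not depend on $u$. Let $N'(u)$ be the remaining part. Its jumps and the rate of its predictable quadratic variation are bounded uniformly in $u$. So $\exp(\pm2KN'_t(u)-C't)$ are supermartingales for a constant $C'$ independent of $u$. The maximal inequality gives $\PP(\sup_{t\le T}|N_t'(u)|>k)\le2e^{C'T-2Kk}$. Hence $\EE[\exp(K\sup_{t\le T}|N_t'(u)|)]$ is bounded in $u$. As $\mu_0$ is bounded on $[0,T]$, the claim follows.

By \eqref{up} and \eqref{shift}, almost surely, for almost every $u$ and all the times considered,
\[
s(\mu_t(u))\le w(u)\varphi(y(t,u)),\qquad\mu_t(u)\le w(u)H(y(t,u)).
\]
In particular, $z(t,u)\le\int_0^u\varphi(y(t,v))w(v)\,dv$. Since $r^*=\infty$, we may define $(\bar y,\bar z)(t,u)$ as the value of $(Y,Z)$ at $1+t+\int_0^uw$. By \eqref{wave}, $\bar y\ge\int_0^t\psi(\bar z)\,dr$ and $\bar z\ge\int_0^u\varphi(\bar y)w\,dv$. Lemma~\ref{lem:comp} yields $y\le\bar y$. Consequently
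\[
\Gamma_t(T)\le H\Big(Y\Big(1+T+\int_0^Tw\Big)\Big)\int_0^Tw<\infty\qquad\text{for all }t<\zeta(T).
\]
By Definition~\ref{def:model}(iii), $\zeta(T)=\infty$ almost surely. Letting $T$ run through the integers proves (i).

\emph{Part (iv).} Here $\sigma=0$, $\delta\le0$ and $\delta$ is $\nu$-integrable. Equation \eqref{dyn} becomes
\[
\mu_t(u)=\mu_0(u)+\int_0^t\!\!\int_E\delta\,d\pp+\int_0^t\!\!\int_E|\delta|e^{-\Delta}\,d\nu\,dr .
\]
Put $C'=KC\int|\rho|\,d\nu$. By \eqref{lower}, for $t<\zeta(T)$,
\[
\Gamma_t(T)\le g(t):=\Gamma_0(T)+C'\int_0^t\Gamma_r(T)e^{\Gamma_r(T)}\,dr .
\]
As long as $g\le1$ we have $g'\le eC'g$. Since $g(0)<e^{-eC'T}$, the continuous function $g$ stays below $1$ up to time $T$. Hence $\zeta(T)=\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:age}(ii) and (iii)}

Let $J$ be the interval of non-degeneracy, with left endpoint $T_0$. The time $t_0$ may be decreased at will. Take $\mathfrak c=c_*$ and put $S_t(u)=\int_{T_0}^us(\mu_t(v))\,dv$. By \eqref{bhat}, $\hat\beta_t(u)\ge\psi(S_t(u))$ for $u\in J$ and $t\le t_0$ before explosion.

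Choose $0<\epsilon\le1/(2KC)$. If $\nu(\rho>0)>0$, choose it so small that $\nu(\rho>\epsilon)>0$. Put
\[
E_0=\{|\rho|\le\epsilon\},\qquad E_\pm=\{\pm\rho>\epsilon\},\qquad P_t=\pp([0,t]\times E_+).
\]
The sets $E_\pm$ have finite measure. Let $\vartheta>0$ be the time of the first atom of $\pp$ in $E_-$, and let
\[
\Omega_0=\{\vartheta>t_0\}\cap\{\zeta(u)>t_0\text{ for all }u\in J\},\qquad p_0=\PP(\vartheta>t_0)>0 .
\]

\emph{Step 1: a pathwise lower bound.} Let $\chi=e^{Kh}$ and $\chi(0)=0$. Then $\chi's=K\chi$ and $(\ln\chi')'=(K-s')/s\ge0$ almost everywhere. So $\chi$ is convex and $C^1$ on $\R_+$. For almost every $u\in J$ we have $d\mu(u)=s(\mu_-(u))\,dX$ before explosion, where
\[
X_t=\int_0^t\hat\beta_r(u)\,dr+\int_0^t\lambda_r(u)\,dW_r+\int_0^t\!\!\int_E\rho\,\eta_r(u)\,d\tp .
\]
Hence $d\chi(\mu)=K\chi(\mu_-)\,dX+dF$ with $F$ nondecreasing. Before $\vartheta$, the jumps of $KX$ are at least $-1/2$. Variation of constants gives
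\[
\chi(\mu_t)=\mathcal E(KX)_t\Big(\chi(\mu_0)+\int_0^t\mathcal E(KX)_r^{-1}\,dF_r\Big)\ge\chi(\mu_0)\,\mathcal E(KX)_t .
\]
Put $N(u)=\int\lambda(u)\,dW+\iint_{E_0}\rho\eta(u)\,d\tp$. Take logarithms, and use $\ln(1+v)\ge v-v^2$ for $|v|\le1/2$ on the jumps in $E_0$. Almost surely on $\Omega_0$, for almost every $u\in J$ and all $t\le t_0$, we get
\begin{equation}\label{low}
h(\mu_t(u))\ge h(\mu_0(u))+\int_0^t\psi(S_r(u))\,dr+N_t(u)-K[N(u)]_t-C_1t+c_1P_t ,
\end{equation}
where $C_1=C\int_{E\setminus E_0}|\rho|\,d\nu$ and $c_1=K^{-1}\ln(1+Kc_*\epsilon)$.

\emph{Step 2: maturities with moderate noise.} Let $\QQ$ be a probability measure equivalent to $\PP$, and let $\theta\ge0$. Call $(\QQ,\theta)$ \emph{admissible} if $\QQ(\vartheta>t_0)=p_0$ and the following holds for every $u\in J$. On $[0,t_0]$, the process $N(u)$ is the sum of a $\QQ$-martingale $\tilde N(u)$ starting at zero and a continuous drift that is at least $\theta t$, and
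\[
\EE_\QQ\big[[N(u)]_{t_0}\big]\le t_0C^2\Big(q+\int_{E_0}\rho^2\,d\nu\Big).
\]
The pair $(\PP,0)$ is admissible. For an admissible pair put $D_t=\theta t+c_1P_t$ and
\[
U(u)=h(\inf\nolimits_J\mu_0)^-+\sup_{t\le t_0}|\tilde N_t(u)|+K[N(u)]_{t_0}+C_1t_0 .
\]
By Doob's inequality, $\EE_\QQ[U(u)]\le C_2$ for a constant that depends neither on $u$ nor on the pair. For $k>0$ let $B=\{u\in J:U(u)\le k\}$, and write $|\cdot|$ for Lebesgue measure. Two applications of Markov's inequality give, for each compact interval $J'\subset J$,
\begin{equation}\label{good}
\QQ\big(|B\cap J'|<|J'|/2\big)\le2C_2/k .
\end{equation}

\emph{Step 3: blow-up.} Let $0<l<(r^*\wedge t_0)/2$ and $V>0$. We claim that, almost surely on $\Omega_0$, at least one of the inequalities
\begin{equation}\label{three}
|B|>V+l,\qquad D_l-k+l\,\psi(V\varphi(-k))\ge M_l,\qquad V\varphi(D_l-k)\ge M_l
\end{equation}
fails. Suppose that all three hold, and put
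\[
\bar y(t,u)=D_t-k+\int_0^t\psi(S_r(u))\,dr .
\]
By \eqref{low}, $s(\mu_t(u))\ge\varphi(\bar y(t,u))\ge\varphi(D_t-k)$ for almost all $u\in B$. Choose $T_1<T_2$ in $J$ with $|B\cap[T_0,T_1]|=V$ and $|B\cap[T_1,T_2]|=l$. Then $S_t(T_1)\ge V\varphi(D_t-k)$ for all $t\le t_0$. Since $D$ is nonnegative and nondecreasing, the last two inequalities in \eqref{three} give, on $[l,2l]\times[T_1,T_2]$,
\[
\bar y(t,u)\ge M_l+\int_l^t\psi(S_r(u))\,dr,\qquad S_t(u)\ge M_l+\int_{T_1}^u\varphi(\bar y(t,v))\one_B(v)\,dv .
\]
Both functions are bounded there, because $\zeta(T_2)>t_0$. This contradicts Lemma~\ref{lem:blow}.

\emph{Step 4: part (ii).} Use the pair $(\PP,0)$. As $\psi$ is unbounded, the last two inequalities in \eqref{three} hold for large $V$. Hence $|B|<\infty$ almost surely on $\Omega_0$. Apply \eqref{good} to $J'=[T_0,T_0+n]$ and let $n\to\infty$. Fatou's lemma gives $\PP(\Omega_0)\le\PP(|B|<\infty)\le2C_2/k$. Since $k$ is arbitrary, $\PP(\Omega_0)=0$. Now let $t_0\downarrow0$. As $\vartheta>0$, we obtain $\inf_u\zeta(u)=0$ almost surely, which is (ii).

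\emph{Step 5: part (iii).} Here $J=[T_0,T]$. Fix $k$ with $2C_2/k\le p_0/3$, put $V=|J|/4$, and require in addition $l<|J|/4$. As $\varphi$ is unbounded, there is a constant $d>0$ such that the last two inequalities in \eqref{three} hold whenever $D_l\ge d$. We use Girsanov's theorem to find an admissible pair with $\QQ(D_l<d)<p_0/3$. Since the noise is not downward, one of the following cases occurs.
\begin{itemize}
\item $q>0$. The process $e_t=|J|^{-1}\int_J\lambda_t(v)\,dv$ is bounded and satisfies $\langle\lambda_t(u),e_t\rangle\ge c_*^2q$ for $u\in J$. Take $\theta=d/l$ and give $W$ the drift $\theta e_t/(c_*^2q)$ on $[0,t_0]$.
\item $\nu(E_+)>0$. Take $\theta=0$ and multiply the intensity of $\pp$ on $[0,t_0]\times E_+$ by a large constant. Then $P_l$ is Poisson distributed with arbitrarily large mean.
\item $\rho\le0$ almost everywhere and $\int_{E_0}|\rho|\,d\nu=\infty$. Halve the intensity of $\pp$ on $[0,t_0]\times E'$, where $E'=\{-\epsilon\le\rho<-\epsilon'\}$ has finite measure. Then $N(u)$ acquires a drift of rate at least $\theta=\frac12c_*\int_{E'}|\rho|\,d\nu$. This exceeds $d/l$ for small $\epsilon'>0$.
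\end{itemize}
In each case the intensity on $E_-$ is unchanged and the intensity on $E_0$ does not increase, so the pair is admissible. By \eqref{good}, the event $\{\vartheta>t_0,\ |B|\ge|J|/2,\ D_l\ge d\}$ has positive probability under $\QQ$, and hence under $\PP$. By Step~3 it is almost surely disjoint from $\Omega_0$. Thus $\zeta(T)\le t_0$ on this event. Since $t_0$ is arbitrarily small, (iii) follows. \qed

\subsection{Proof of Corollary~\ref{cor:bz}}\label{app:bz}

Equation \eqref{hjm} is the case $x=0$, $s(m)=m$, $\rho(\xi)=\xi$ of Assumption~\ref{ass:s}. The Wiener loading is $\sqrt q\,\lambda$ and the jump loading is $\lambda$, both extended by zero beyond $T^*$. A bounded solution is positive, being a stochastic exponential. Localizing by the first times at which $\sup_Tf(t,T)$ exceeds $n$ shows that it is a model with $\zeta\equiv\infty$. It is consistent by Theorem~\ref{thm:rates}. So uniqueness follows from Theorem~\ref{thm:ex} and continuity in $T$. Part (ii) follows from Theorem~\ref{thm:age}(iii) with $J=[T^*/2,T^*]$.

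For existence in (i), Theorems~\ref{thm:ex} and~\ref{thm:age}(i) provide a model with $\sup_t\Gamma_t(T^*)<\infty$ almost surely. For almost every $T$ it satisfies
\[
\mu_t(T)=f(0,T)\,\mathcal E\Big(\int_0^\cdot\lambda(r,T)\,dX_r\Big)_t\exp\bigg(\int_0^t\lambda(r,T)\,\Psi'\Big(\int_r^T\lambda(r,u)\mu_r(u)\,du\Big)dr\bigg).
\]
Under the standing assumptions, the stochastic exponential is almost surely bounded and continuous in $T$ (Barski and Zabczyk 2012a, Section~2). The right-hand side therefore defines a bounded field, continuous in $T$, which agrees with $\mu$ for almost every $T$. It satisfies the same identity for all $T$, and hence solves \eqref{hjm}. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Barski, M. and Zabczyk, J. (2012a). Forward rate models with linear volatilities. \emph{Finance Stoch.} 16, 537--560. arXiv:1512.05321.
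\item Barski, M. and Zabczyk, J. (2012b). Heath-Jarrow-Morton-Musiela equation with L\'evy perturbation. \emph{J. Differential Equations} 253, 2657--2697. arXiv:1512.04714.
\item Bauer, D., Benth, F. E. and Kiesel, R. (2012). Modeling the forward surface of mortality. \emph{SIAM J. Financial Math.} 3, 639--666.
\item Bj\"ork, T., Di Masi, G., Kabanov, Y. and Runggaldier, W. (1997). Towards a general theory of bond markets. \emph{Finance Stoch.} 1, 141--174.
\item Cairns, A. J. G., Blake, D. and Dowd, K. (2006). Pricing death: frameworks for the valuation and securitization of mortality risk. \emph{ASTIN Bull.} 36, 79--120.
\item Filipovi\'c, D., Tappe, S. and Teichmann, J. (2010). Term structure models driven by Wiener processes and Poisson measures: existence and positivity. \emph{SIAM J. Financial Math.} 1, 523--554.
\item Fontana, C., Platen, E. and Tappe, S. (2024). Real-world models for multiple term structures: a unifying HJM semimartingale framework. arXiv:2411.01983.
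\item Grey, D. R. (1974). Asymptotic behaviour of continuous time, continuous state-space branching processes. \emph{J. Appl. Probab.} 11, 669--677.
\item G\"umbel, S. and Schmidt, T. (2021). Defaultable term structures driven by semimartingales. arXiv:2103.01577.
\item Heath, D., Jarrow, R. and Morton, A. (1992). Bond pricing and the term structure of interest rates: a new methodology for contingent claims valuation. \emph{Econometrica} 60, 77--105.
\item Keller, J. B. (1957). On solutions of $\Delta u=f(u)$. \emph{Comm. Pure Appl. Math.} 10, 503--510.
\item Lenglart, \'E. (1977). Relation de domination entre deux processus. \emph{Ann. Inst. H. Poincar\'e B} 13, 171--179.
\item Morton, A. (1989). \emph{Arbitrage and Martingales}. PhD thesis, Cornell University.
\item Osserman, R. (1957). On the inequality $\Delta u\ge f(u)$. \emph{Pacific J. Math.} 7, 1641--1647.
\item Peszat, S. and Zabczyk, J. (2023). Heath-Jarrow-Merton model with linear volatility. arXiv:2304.08075.
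\item Pirjol, D. and Zhu, L. (2018). Explosion in the quasi-Gaussian HJM model. \emph{Finance Stoch.} 22, 643--666.
\item Protter, P. (2005). \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer.
\item Tappe, S. and Weber, S. (2014). Stochastic mortality models: an infinite-dimensional approach. \emph{Finance Stoch.} 18, 209--248. Numbering as in arXiv:1907.05157.
\item Veraar, M. (2012). The stochastic Fubini theorem revisited. \emph{Stochastics} 84, 543--551.
\end{list}

\end{document}
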